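\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\P{\mathcal P}
\def\sfleche{{\mathcal S^{\downarrow}}}
\def\cc{c_{k}}
\def\ce{c_{e}}
\def\nuc{\nu_{\mathit{Coag}}}
\def\nuf{\nu_{\mathit{Disl}}}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\Seq{\Sigma_{\mathrm{eq}}}
\def\Sdown{\Sigma_{\mathrm{down}}}
\def\Sup{\Sigma_{\mathrm{up}}}
\def\ind{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Feller test for exchangeable fragmentation-coalescence processes and their equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
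We consider an exchangeable fragmentation-coalescence process whose blocks split at a finite rate and whose coalescent part is any $\Lambda$-coalescent, or more generally any regular $\Xi$-coalescent. We give necessary and sufficient conditions for its number of blocks to come down from infinity and to explode. They take the form of Feller's test for diffusions, with a speed measure and a scale function given by a linear recursion. The test also decides whether the equilibrium measure charges partitions with finitely many blocks, unless infinity is a natural boundary. The mean mass of dust at equilibrium is computed in full generality.
\end{abstract}

\textbf{A.M.S. Classification.} 60 J 25, 60 G 09, 60 J 27, 60 J 90.

\section{Introduction}

When clusters both merge and break apart, one first wants to know which mechanism controls their number. Coalescence may reduce infinitely many clusters to finitely many in no time, and fragmentation may produce infinitely many out of one in a finite time. The exchangeable fragmentation-coalescence (EFC) processes of Berestycki \cite{Ber} combine the homogeneous fragmentations of Bertoin \cite{Bertoin} with exchangeable coalescents \cite{Pitman,SchXi}, and can display both effects.

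Berestycki proved that an EFC process has a unique equilibrium measure $\rho$. He asked when $\rho$ charges partitions with finitely many blocks, with infinitely many blocks, or both, and when it charges partitions with dust. He showed that there are infinitely many blocks if fragmentation occurs at an infinite rate, and finitely many if it is binary, occurs at a finite rate and faces a Kingman component. He also gave a sufficient condition for the absence of dust and, using the work of Lambert \cite{Lambert}, one for coming down from infinity.

Later work has concentrated on the boundary $\infty$ of the number of blocks. Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS} found a phase transition when Kingman's coalescent competes with the shattering of blocks into singletons. Foucart \cite{F22} treated \emph{simple} EFC processes, which have $\Lambda$-coalescence and finite-rate dislocations without dust. He introduced two parameters $\theta_\star\le\theta^\star$. Provided the coalescent itself comes down from infinity, so does the EFC process if $\theta^\star<1$, whereas it stays infinite if $\theta_\star>1$. Foucart and Zhou gave sufficient conditions for explosion and for non-explosion \cite{FZ22}, and related these questions to Wright--Fisher processes with selection \cite{FZ23}. They point out in \cite{FZ23} that no necessary and sufficient condition is known for any type of boundary. Ji and Zhou \cite{JZ} have since refined the sufficient conditions in a critical regime with logarithmic rates. For a continuous-state counterpart see \cite{FR}.

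\vspace{0.5cm}

Here we obtain necessary and sufficient conditions. Let $\Phi(n)$ be the rate at which coalescence decreases the number of blocks when there are $n$ of them, and let $\bar\mu(k)$ be the rate at which a block creates at least $k$ new ones. From these we compute by recursion a sequence $(a_n)$ and a non-decreasing sequence $(s_n)$. We prove that
\[
\begin{array}{lcl}
\text{the process comes down from infinity}&\Longleftrightarrow&\sum_n a_ns_n<\infty,\\[3pt]
\text{the number of blocks explodes}&\Longleftrightarrow&\sum_n a_n(s_\infty-s_n)<\infty .
\end{array}
\]
This holds for every simple EFC process, with no assumption on the shape of $\Phi$ or $\bar\mu$. It also allows dislocations that create dust, and simultaneous multiple collisions under Limic's regularity condition \cite{Limic}. At equilibrium, $\sum a_n<\infty$ implies that there are finitely many blocks, and the converse is true unless $\infty$ is a natural boundary. In that last case we show that the converse can fail, and we only have a partial criterion.

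The proofs compare the number of blocks with a chain that loses its blocks one at a time, at rate $\Phi(n)$. At time $t$ the generating functions of the two differ by at most a constant times $t$, uniformly in the starting point and in the fragmentation. This error is too small to affect the nature of the boundary, even in critical cases.

Sections 2 and 3 set up the notation and prove the comparison. Section 4 deals with the equilibrium measure, and Section 5 with the paths and some critical examples. The longer proofs are collected in Section 6.

\section{Preliminaries}

We follow the notation of \cite{Ber}. Thus $\P$ is the compact space of partitions of $\N=\{1,2,\dots\}$, $\pi_{|[n]}$ is the restriction of $\pi$ to $[n]=\{1,\dots,n\}$, and $\#\pi$ is the number of non-empty blocks. The sets $\{\#\pi\le k\}$ are closed. Let $\sfleche$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with $|x|:=\sum x_i\le1$, and let
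\[
\Delta_f=\{x\in\sfleche: x_1+\dots+x_j=1\text{ for some finite }j\}.
\]
In an $x$-\emph{paintbox}, objects independently receive colour $i$ with probability $x_i$, or no colour with probability $1-|x|$. Objects of the same colour are grouped together and the uncoloured ones remain alone. By Kingman's theorem \cite{Kingman}, each block of an exchangeable partition is a.s.\ infinite or a singleton, and if there is one singleton then there are infinitely many. The singletons form the \emph{dust}.

An EFC process $\Pi$ is specified by an exchangeable initial state, two constants $\cc,\ce\ge0$, and two measures $\nuc,\nuf$ on $\sfleche$. The measure $\nuc$ integrates $\sum x_i^2$ and does not charge $(0,0,\dots)$. The measure $\nuf$ integrates $1-\sum x_i^2$ and does not charge $(1,0,\dots)$. Each $\Pi_{|[n]}$ is a Markov chain with the following transitions.
\begin{itemize}
\item Each pair of blocks merges at rate $\cc$. At rate $\nuc(dx)$ the blocks are merged according to an $x$-paintbox.
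\item Each integer is isolated at rate $\ce$. Each block is cut by an $x$-paintbox at rate $\nuf(dx)$.
\end{itemize}
We use the Poissonian construction of \cite[Section 3.2]{Ber}, in which each dislocation atom carries the label of the block that it hits. We always assume that both coalescence and fragmentation are present. By \cite[Theorem 8]{Ber}, $\Pi$ has a unique invariant probability $\rho$, which is exchangeable, and $\Pi(t)$ converges in law to $\rho$.

If $\ce>0$ or $\nuf(\sfleche)=\infty$, then $\rho(\#\pi<\infty)=0$ by \cite[Theorem 9]{Ber}. Therefore, \emph{except in the results on dust, we assume that the fragmentation is slow}:
\[
\ce=0,\qquad \nuf(\sfleche)<\infty .
\]
The coalescence is called \emph{quick} if $\cc>0$ or $\int|x|\,\nuc(dx)=\infty$. Following Limic \cite{Limic}, it is called \emph{regular} if
\begin{equation}\tag{R}
R:=\int_{\sfleche}|x|^2\,\nuc(dx)<\infty .
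\end{equation}
Every $\Lambda$-coalescent is regular, with $R=\Lambda((0,1])$. We put $r_f=\nuc(\Delta_f)\le R$. This is the rate of the events that merge all blocks into finitely many; for a $\Lambda$-coalescent it equals $\Lambda(\{1\})$.

\section{Speed measure, scale function and comparison}

\subsection{Definitions}

Let $k(x)+1$ be the number of positive terms of $x$ if $x\in\Delta_f$, and let $k(x)=\infty$ otherwise. The \emph{splitting measure} $\mu$ is the image of $\nuf$ by $k(\cdot)$. It is a finite measure on $\N\cup\{\infty\}$, with tail $\bar\mu(k)=\mu(\{k,k+1,\dots,\infty\})$.

Let $n-K_{n,x}$ be the number of groups formed by an $x$-paintbox on $n$ objects, and set
\begin{align*}
\Phi(n)&=\cc\binom n2+\int\E K_{n,x}\,\nuc(dx)\\
&=\cc\binom n2+\int\sum_i\big((1-x_i)^n-1+nx_i\big)\,\nuc(dx).
\end{align*}
We have $((1-y)^n-1+ny)/n=\int_0^y(1-(1-v)^{n-1})\,dv$. Hence $\Phi(n)/n$ is a concave non-decreasing function of $n$ that vanishes at $1$, and it is unbounded if the coalescence is quick. In particular
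\begin{equation}\label{shape}
\Phi(n)/n\ \text{ is non-decreasing},\qquad \Phi(n)/(n(n-1))\ \text{ is non-increasing}.
\end{equation}

\begin{definition}
Let $a_1=1$, $b_1=0$ and, for $n\ge2$,
\begin{equation}\label{rec}
\Phi(n)a_n=\sum_{m<n}m\,\bar\mu(n-m)\,a_m,\qquad
\Phi(n)b_n=1+\sum_{m<n}m\,\bar\mu(n-m)\,b_m .
\end{equation}
We call $(a_n)$ the speed measure and $s_n=b_n/a_n$ the scale function. We set
\[
\Seq=\sum_na_n,\qquad \Sdown=\sum_na_ns_n=\sum_nb_n,\qquad \Sup=\sum_na_n(s_\infty-s_n).
\]
\end{definition}

The $a_n$ are positive, and Lemma \ref{skip} shows that $s_n$ is non-decreasing, with a limit $s_\infty\le\infty$. Since $s_2>0$, $\Sdown<\infty$ implies $\Seq<\infty$. The converse holds when $s_\infty<\infty$, and in particular when $\Sup<\infty$.

Foucart's parameters $\theta_\star$ and $\theta^\star$ are the lower and upper limits of
\[
\theta(n)=\sum_{k\ge1}\frac{n\,\bar\mu(k)}{\Phi(n+k)} .
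\]
His conditions act as a ratio test for our series.

\begin{lemma}\label{ratio}
If $\theta_\star>1$ then $\Seq=\infty$. If $\theta^\star<1$ then $\Seq<\infty$, and if moreover $\sum1/\Phi(n)<\infty$ then $\Sdown<\infty$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $\sum_{n>j}a_n\ge\sum_{m>j}\theta(m)a_m$, which gives the first claim. If $\theta^\star<1$, then every $\theta(m)$ is finite by (\ref{shape}). The other claims follow from $\sum_{n\le L}a_n\le1+\sum_{m\le L}\theta(m)a_m$ and $\sum_{n\le L}b_n\le\sum_{n\ge2}1/\Phi(n)+\sum_{m\le L}\theta(m)b_m$.
\end{proof}

\subsection{A skip-free chain}

For a finite measure $\eta$ on $\N\cup\{\infty\}$, define
\begin{align*}
\cC g(n)&=\cc\binom n2\big(g(n-1)-g(n)\big)+\int\E\big[g(n-K_{n,x})-g(n)\big]\,\nuc(dx),\\
\tilde\cC g(n)&=\Phi(n)\big(g(n-1)-g(n)\big),\\
\cB_\eta g(n)&=n\sum_k\eta(k)\big(g(n+k)-g(n)\big).
\end{align*}
Let $N^\eta$ and $Y^\eta$ be the Markov chains with generators $\cC+\cB_\eta$ and $\tilde\cC+\cB_\eta$. They are absorbed at $\infty$ when they reach it, by a jump or by an accumulation of jumps. We write $N=N^\mu$ and $Y=Y^\mu$, and call their absorption times $\zeta$ and $\tilde\zeta$.

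Suppose that $\Pi$ starts with finitely many blocks, all infinite. An $x$-paintbox cuts an infinite block into $k(x)+1$ pieces, which are all infinite if $k(x)<\infty$. So $\#\Pi$ is a version of $N$ up to time $\zeta$. We say that $\#\Pi$ \emph{explodes} if $\zeta<\infty$.

To \emph{cap} a chain at $M$ means to redirect to $M$ all jumps to higher levels. Let $X^M$ be the chain $Y$ capped at $M$. The skip-free chains $Y^\eta$, capped or not, are \emph{monotone}: increasing the starting point, the cap or the tail $\bar\eta$ gives a chain that can be coupled above the original one. Indeed, the rate $m\bar\eta(l-m)$ of jumping from $m<l$ into $[l,\infty]$ increases with $m$ and with $\bar\eta$. The downward jumps have size one, and two chains at the same level can make them together.

The next lemma belongs to the classical theory of skip-free chains (see \cite{LPW,WZZ,Yamato}). We prove the form that we need.

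\begin{lemma}\label{skip}
\begin{enumerate}
\item The sequence $s_n$ is non-decreasing and $\E_1\tilde\zeta=\Sup$. If $\Sup=\infty$, then $\tilde\zeta=\infty$ a.s.\ from every starting point.
\item For all $M,k\ge1$ and $t>0$,
\[
\PP_1(X^M_t>k)\le\sum_{n>k}a_n,\qquad \PP_M(X^M_t>k)\le\sum_{n>k}(a_n+b_n/t).
\]
\item If $\Sdown=\infty$, then $\PP_M(X^M_t\le k)\to0$ as $M\to\infty$, for all $k$ and $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $w(n)=g(n)-g(n-1)$, the generator of $X^M$ is
\[
\cL_Mg(m)=-\Phi(m)w(m)+m\sum_{m<n\le M}\bar\mu(n-m)w(n).
\]
Collecting the coefficient of each $w(n)$ and using (\ref{rec}), we get
\begin{equation}\label{green}
\sum_{m\le M}a_m\,\cL_Mg(m)=0,\qquad \sum_{m\le M}b_m\,\cL_Mg(m)=g(1)-g(M).
\end{equation}

1. Fix $j<M$. Let $g(n)$ be the mean time spent at $j$ before hitting $M$, starting from $n$. Then $g(M)=0$, and $\cL_Mg=-\ind_{\{j\}}$ on $[M-1]$. The weights $s_Ma_m-b_m$ vanish at $m=M$, so (\ref{green}) gives $g(1)=a_j(s_M-s_j)$. Hence $s_j\le s_M$. Summing over $j$ and letting $M\to\infty$ gives $\E_1\tilde\zeta=\Sup$.

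If $\PP_n(\tilde\zeta\le t)>0$ for some $n$ and $t$, then $\varepsilon:=\PP_1(\tilde\zeta\le t+1)>0$. By monotonicity this lower bound holds from every state, so that $\Sup\le(t+1)/\varepsilon$.

2. The first identity in (\ref{green}) says that $(a_n)_{n\le M}$ is invariant for $X^M$. Thus $\PP_1(X^M_t=n)\le a_n$. Let $\tau$ be the hitting time of $1$. The second identity, applied to $g(n)=\E_n\int_0^\tau f(X^M_s)\,ds$, gives
\begin{equation}\label{occ}
\E_M\int_0^\tau f(X^M_s)\,ds=\sum_{n\le M}f(n)\,b_n .
\end{equation}
Splitting at $\tau$, we obtain $\int_0^t\PP_M(X^M_s>k)\,ds\le\sum_{n>k}(b_n+ta_n)$. The integrand is non-increasing in $s$, because the chain is monotone and starts from its highest state.

3. From $k$, the chain reaches $1$ within one unit of time with probability at least some $\varepsilon'>0$ that does not depend on $M$. If $\PP_M(X^M_t\le k)\ge\varepsilon$, monotonicity then gives $\E_M\tau\le(t+1)/(\varepsilon\varepsilon')$. But $\E_M\tau=\sum_{n\le M}b_n\to\infty$ by (\ref{occ}).
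\end{proof}

\subsection{The comparison}

Say that $\eta$ is \emph{bounded} if it charges only finitely many points of $\N\cup\{\infty\}$. The jumps of $N^\eta$ and $Y^\eta$ then do not accumulate. We agree that $z^\infty=0$ for all $z\in[0,1]$. Put $\cD=\cC-\tilde\cC$. The Kingman terms cancel, so that $\cD h=\int\cD_xh\,\nuc(dx)$ with
\[
\cD_xh(n)=\E\Big[h(n-K_{n,x})-h(n)-K_{n,x}\big(h(n-1)-h(n)\big)\Big].
\]

\begin{proposition}\label{comp}
Let $\eta$ be bounded, let $z\in[0,1]$, and put $u(t,n)=\E_n[z^{N^\eta_t}]$.
\begin{enumerate}
\item There are probability measures $\xi_t$ on $[0,1]$ such that $u(t,n)=\int v^n\,\xi_t(dv)$.
\item For all $x$, $t$ and $n$, we have $0\le\cD_xu(t,n)\le|x|^2$.
\item For all $t$ and $n$,
\begin{equation}\label{duhamel}
u(t,n)-\E_n[z^{Y^\eta_t}]=\E_n\int_0^t\cD u(t-s,Y^\eta_s)\,\ind_{\{Y^\eta_s<\infty\}}\,ds\ \in\ [0,Rt].
\end{equation}
\end{enumerate}
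The value $R=\infty$ is allowed.
\end{proposition}

Point 1 is a form of the moment duality with Wright--Fisher processes \cite{BLG,GS,FZ23}. The argument below avoids constructing the dual process.

\begin{proof}
1. Start $n$ particles with labels $\{1\},\dots,\{n\}$. They merge as the blocks of the coalescent do, and a merged particle takes the union of the labels. At rate $\eta(k)$, for finite $k$, each particle gives birth to $k$ particles with the same label. At rate $\eta(\infty)$ it rings, which does not affect the system. For $A\subset[n]$, count the particles whose label meets $A$, and set the count to $\infty$ once one of them has rung. Since paintboxes are consistent under restriction, this count is a copy of $N^\eta$ started from $|A|$.

At time $t$, paint each particle red with probability $z$, independently. Let $E_i$ be the event that no particle whose label contains $i$ has rung, and that all such particles present at time $t$ are red. Then $\PP(\bigcap_{i\in A}E_i)=u(t,|A|)$, with $u(t,0)=1$. By inclusion--exclusion, for $j+k\le n$,
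\[
\sum_{l=0}^k(-1)^l\binom kl u(t,j+l)=\PP(E_1\cap\dots\cap E_j\cap E_{j+1}^c\cap\dots\cap E_{j+k}^c)\ge0 .
\]
As $n$ is arbitrary, Hausdorff's moment theorem applies.

2. By point 1 it suffices to consider $h(n)=v^n$. Then $\cD_xh(n)=\E f(K_{n,x})$, where
\[
f(k)=v^{n-k}-v^n-k(1-v)v^{n-1},\qquad 0\le k\le n .
\]
We have $f(0)=0$ and $f(k+1)-f(k)=(1-v)(v^{n-k-1}-v^{n-1})\ge0$. Moreover $K_{n,x}$ is at most the number $V$ of coloured objects, which is binomial with parameters $n$ and $|x|$. Therefore
\begin{align*}
0\le\cD_xh(n)\le\E f(V)&=\big(v+|x|(1-v)\big)^n-v^n-n|x|(1-v)v^{n-1}\\
&=\sum_{j=2}^n\binom nj|x|^j(1-v)^jv^{n-j}\le|x|^2 .
\end{align*}

3. Give $u$ the value $0$ at the absorbing state. The backward equation $\partial_tu=(\cC+\cB_\eta)u$ shows that $(\partial_t-\tilde\cC-\cB_\eta)u=\cD u$. Apply Dynkin's formula to $u(t-s,Y^\eta_s)$, stopped when $Y^\eta$ first visits a finite level above $L$. Since the jumps do not accumulate, we can let $L\to\infty$, using bounded convergence for $u$ and monotone convergence for the integral of $\cD u\ge0$.
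\end{proof}

To return to $\Pi$ we truncate the splitting measure, as in \cite{F22}. Let $\mu_M$ be the image of $\mu$ by $k\mapsto k\wedge M$. For a fixed $z\in[0,1)$, put
\[
u_M(t,n)=\E_n\big[z^{N^{\mu_M}_t}\big],\qquad u_M(t,\infty)=\lim_{n\to\infty}u_M(t,n).
\]

\begin{proposition}\label{ident}
The function $u_M(t,n)$ is non-increasing in $n$ and in $M$. For every exchangeable initial state,
\[
\E\big[z^{\#\Pi(t)}\big]=\lim_{M\to\infty}\E\big[u_M(t,\#\Pi(0))\big].
\]
\end{proposition}

For simple EFC processes this is essentially contained in the couplings of \cite{F22}. A proof that allows dust and simultaneous collisions is given in Section 6.

\section{Equilibrium measures}

\subsection{Number of blocks}

Write $p=\rho(\{\pi:\#\pi<\infty\})$.

\begin{theorem}\label{equil}
\begin{enumerate}
\item If $\Seq<\infty$, then $p=1$.
\item Assume {\rm(R)}, $\Seq=\infty$ and $\Sup<\infty$. Then $p=0$ if $r_f=0$, and $0<p<1$ if $r_f>0$.
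\item If $\Sup=\infty$, then $p\in\{0,1\}$, and $p=1$ if and only if $N$ has a stationary law. This is the case when $r_f>0$.
\end{enumerate}
\end{theorem}

Thus, under (R), the measure $\rho$ charges partitions of both kinds if and only if $r_f>0$, $\Seq=\infty$ and $\Sup<\infty$. In the presence of a Kingman component the answer is complete.

\begin{corollary}
Assume {\rm(R)} and $\cc>0$. Then $p=1$ if and only if $\Seq<\infty$, and $p=0$ if and only if $\Seq=\infty$ and $r_f=0$.
\end{corollary}

\begin{proof}
If $\mu(\infty)>0$, then $\Sup=\E_1\tilde\zeta\le1/\mu(\infty)$. If $\mu(\infty)=0$, then $\theta(n)\le C\sum_kn\bar\mu(k)/(n+k)^2\to0$, so that $\Seq<\infty$. In both cases point 1 or point 2 of the theorem applies.
\end{proof}

Under (R), the only case in which the series do not decide the question is $\Seq=\Sup=\infty$ with $r_f=0$. Both values of $p$ occur there.

For instance, let $\cc=0$, let $\nuc$ be the unit mass at $(1/2,0,\dots)$, and let $\mu$ have mass $\sigma$ at $1$, with $1/2<\sigma<\log2$. The chain $Y$ does not explode, and $a_n/a_{n-1}\to2\sigma>1$. However, Jensen's inequality gives
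\[
(\cC+\cB_\mu)\log n\le\log(1-\Phi(n)/n)+\sigma\longrightarrow\sigma-\log2<0 .
\]
By Foster's criterion $N$ is positive recurrent, so $p=1$. The threshold $\log2$ is a special case of results of Foucart \cite{F13} and Griffiths \cite{Griffiths}; see also \cite{GS}.

We do not have an explicit necessary and sufficient condition in this remaining case. The next result shows that Foucart's threshold still governs the equilibrium, even for coalescents that stay infinite.

\begin{proposition}\label{theta}
Suppose that the coalescence is quick and that
\[
W:=\int\big(-\log(1-|x|)-|x|\big)\,\nuc(dx)<\infty .
\]
Then $p=1$ if $\theta^\star<1$, and $p=0$ if $\theta_\star>1$.
\end{proposition}

For the Bolthausen--Sznitman coalescent, $W<\infty$ and $\Phi(n)\sim n\log n$. If $\bar\mu(k)\sim\lambda/k$, then $\theta(n)\to\lambda$, so the transition occurs at $\lambda=1$.

\subsection{Dust}

In this subsection the fragmentation need not be slow and (R) is not assumed. Put
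\[
\alpha_f=\ce+\int(1-|x|)\,\nuf(dx)<\infty,\qquad
\alpha_c=\begin{cases}\int|x|\,\nuc(dx)&\text{if }\cc=0,\\ \infty&\text{if }\cc>0.\end{cases}
\]
Berestycki \cite[Theorem 10]{Ber} showed that there is no dust at equilibrium when $\alpha_c=\infty$. The balance equation that he used also yields the exact answer.

\begin{theorem}\label{dust}
The mean mass of dust under $\rho$ is $\alpha_f/(\alpha_f+\alpha_c)$. In particular, $\rho$ charges partitions with dust if and only if $\alpha_f>0$ and $\alpha_c<\infty$.
\end{theorem}

\section{Path properties}

\subsection{Number of blocks along the path}

We now state the main result.

\begin{theorem}\label{main}
Let $\Pi$ be an EFC process with slow fragmentation and regular coalescence.
\begin{enumerate}
\item If $\Sdown<\infty$, then $\PP(\#\Pi(t)<\infty)=1$ for every $t>0$, whatever the initial law.
\item If $\Sdown=\infty$ and $\#\Pi(0)=\infty$, then $\PP(\#\Pi(t)<\infty)\le r_ft$ for every $t$. If moreover $r_f=0$, then almost surely $\#\Pi(t)=\infty$ for all $t\ge0$.
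\item Suppose that $\#\Pi(0)<\infty$. Then $\#\Pi$ explodes almost surely if $\Sup<\infty$, and almost surely does not explode if $\Sup=\infty$.
\end{enumerate}
Point 1 and the statement on non-explosion hold without {\rm(R)}.
\end{theorem}

When $r_f=0$, the boundary $\infty$ is therefore classified exactly as for a diffusion \cite{Feller}:
\begin{center}
\begin{tabular}{c|cc}
&$\Sup<\infty$&$\Sup=\infty$\\\hline
$\Sdown<\infty$&regular&entrance\\
$\Sdown=\infty$&exit&natural
\end{tabular}
\end{center}
By Lemma \ref{ratio}, this contains \cite[Theorem 1.1]{F22}. Through the correspondence of \cite{FZ23}, it also classifies the boundary $1$ of the $\Lambda$-Wright--Fisher processes with selection studied there.

\medskip
\noindent\textbf{Remark.} Without fragmentation, (\ref{rec}) gives $b_n=1/\Phi(n)$, and $\Sdown<\infty$ becomes Schweinsberg's condition \cite{SchCDI}. Already in that case some hypothesis like (R) is needed. There is a $\Xi$-coalescent with $r_f=0$ that comes down from infinity although $\sum1/\Phi(n)=\infty$; see \cite{SchXi} and the discussion in \cite{Limic}.

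\subsection{Critical cases}

In this subsection we assume (R) and $r_f=0$.

Suppose first that $\mu$ has mass $\lambda$ at $\infty$ and no other mass. Then (\ref{rec}) is solved by
\[
a_n=\lambda b_n=\frac{\lambda}{\Phi(n)}\prod_{m=2}^{n-1}\Big(1+\frac{\lambda m}{\Phi(m)}\Big),\qquad n\ge2 .
\]
The process comes down from infinity if and only if this sequence is summable. For Kingman's coalescent we recover the condition $2\lambda<\cc$ of \cite{KPRS}. At the critical value $2\lambda=\cc$, multiple collisions can change the outcome. If $\Phi(n)=\cc\binom n2\big(1+c/\log n+O(\log^{-2}n)\big)$, then $a_n$ is of order $n^{-1}(\log n)^{-c}$, and the process comes down if and only if $c>1$.

Next, let $0<\beta<1$, $d,\lambda>0$ and $c\in\mathbb R$, and suppose that
\begin{equation}\label{rv}
\begin{aligned}
\Phi(n)&=d\,n^{1+\beta}\big(1+O(\log^{-2}n)\big),\\
\bar\mu(n)&=\lambda\,n^{\beta-1}\big(1+c/\log n+O(\log^{-2}n)\big).
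\end{aligned}
\end{equation}
The first assumption holds for the Beta$(1-\beta,1+\beta)$-coalescent. In this regime the threshold for coming down is $\lambda/d=\beta$, by \cite{F22}, and the threshold for explosion is $\lambda/d=\sin(\pi\beta)/\pi$, by \cite{FZ22}. The test decides what happens at these two values. Let $\psi=\Gamma'/\Gamma$.

\begin{corollary}\label{crit}
Assume {\rm(\ref{rv})}.
\begin{enumerate}
\item Let $\lambda/d=\beta$. If $c<\psi(1)-\psi(1+\beta)$, the process comes down from infinity and $p=1$. Otherwise it stays infinite and $p=0$.
\item Let $\lambda/d=\sin(\pi\beta)/\pi$. Then $\#\Pi$ explodes if and only if $c>\psi(1)-\psi(1-\beta)$.
\end{enumerate}
\end{corollary}

\section{Proofs}

\subsection{Proof of Proposition \ref{ident}}

Monotonicity in $n$ follows from Proposition \ref{comp}(1). It implies $\cB_{\mu_{M+1}}u_M\le\cB_{\mu_M}u_M$. Hence $u_M(t-s,N^{\mu_{M+1}}_s)$ is a supermartingale in $s$, and $u_{M+1}\le u_M$.

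Let $Z_n(s)=\#\Pi_{|[n]}(s)$. We apply Dynkin's formula for the finite chain $\Pi_{|[n]}$ to $u_M(t-s,Z_n(s))$. The coalescence terms cancel against those of the backward equation, which leaves
\begin{equation}\label{dyn}
\E\big[z^{Z_n(t)}\big]-\E\big[u_M(t,Z_n(0))\big]=\int_0^t\E H_n(s)\,ds .
\end{equation}
Here, with $h=u_M(t-s,\cdot)$ and $m=Z_n(s)$,
\[
H_n(s)=\sum_{B}\int\Big(\E'h(m+J_{B,x})-h\big(m+(k(x)\wedge M)\big)\Big)\,\nuf(dx).
\]
The sum is over the blocks $B$ of $\Pi_{|[n]}(s)$. The variable $J_{B,x}+1$ is the number of pieces into which an $x$-paintbox cuts $B$, and $\E'$ averages over this paintbox.

Take $n=M$. Then $J_{B,x}\le k(x)\wedge M$, so $H_M\ge0$ and
\[
\E\big[z^{Z_M(t)}\big]\ge\E\big[u_M(t,Z_M(0))\big]\ge\E\big[u_M(t,\#\Pi(0))\big].
\]
Letting $M\to\infty$ gives one inequality.

For the other, fix $M$ and let $n\to\infty$. By Proposition \ref{comp}(1),
\[
H_n(s)\le\bar\mu(1)\,m\big(h(m)-h(m+M)\big)\le\bar\mu(1)M\int mv^m(1-v)\,\xi_{t-s}(dv).
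\]
The right side is at most $\bar\mu(1)M$ and tends to $0$ as $m\to\infty$. So $\limsup_nH_n(s)\le0$ on $\{\#\Pi(s)=\infty\}$.

On $\{\#\Pi(s)<\infty\}$, all blocks of the exchangeable partition $\Pi(s)$ are a.s.\ infinite. Then $m$ is eventually constant, and $J_{B,x}\wedge M\to k(x)\wedge M$ in probability for each block. Again $\limsup_nH_n(s)\le0$. Fatou's lemma in (\ref{dyn}) yields $\E[z^{\#\Pi(t)}]\le\E[u_M(t,\#\Pi(0))]$. \qed

\subsection{Proof of Theorem \ref{main}}

\emph{Point 1.} The chain $Y^{\mu_M}$ does not explode, so it is the limit of its capped versions. When capped at $L$, it lies below $X^L$. By (\ref{duhamel}) and Lemma \ref{skip}(2), for all $M$, $n$ and $k$,
\begin{equation}\label{lower}
u_M(t,n)\ge z^k\Big(1-\sum_{j>k}(a_j+b_j/t)\Big),\qquad
u_M(t,1)\ge z^k\Big(1-\sum_{j>k}a_j\Big).
\end{equation}
By Proposition \ref{ident}, the first bound also holds for $\E[z^{\#\Pi(t)}]$. Let $z\uparrow1$ and then $k\to\infty$.

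\medskip
\emph{Point 2.} Let $U(t)=\inf_{M,n}u_M(t,n)$. By monotonicity, $u_M(t,n)\to U(t)$ whenever both $M$ and $n$ tend to infinity. Proposition \ref{ident} gives $\E[z^{\#\Pi(t)}]=U(t)$. We claim that, under (R) and $\Sdown=\infty$,
\begin{equation}\label{U}
U(t)\le r_ft\qquad\text{for all }t>0.
\end{equation}

Fix $r\ge0$ and let $M,n\ge j$. The function $u_M(r,\cdot)$ is non-increasing, and $n-K_{n,x}$ is stochastically non-decreasing in $n$. Hence
\[
\cD_xu_M(r,n)\le\E\,u_M(r,n-K_{n,x})-u_M(r,n)\le\E\,u_j(r,j-K_{j,x})-U(r).
\]
If $x\notin\Delta_f$, then $j-K_{j,x}\to\infty$ in probability, so the right side tends to $0$ as $j\to\infty$. In all cases $\cD_xu_M\le|x|^2$, and $|x|=1$ on $\Delta_f$. Dominated convergence gives
\begin{equation}\label{small}
\limsup_{j\to\infty}\ \sup_{M,n\ge j}\cD u_M(r,n)\le r_f .
\end{equation}

Now write (\ref{duhamel}) with $\eta=\mu_M$ and $n=M$. The chain $Y^{\mu_M}$ lies above $X^M$, which is its own version capped at $M$. By Lemma \ref{skip}(3), $Y^{\mu_M}_s\to\infty$ in probability as $M\to\infty$, for each $s>0$. Therefore $\E_M[z^{Y^{\mu_M}_t}]\to0$. By (\ref{small}) and the bound $\cD u_M\le R$, the upper limit of the integral term in (\ref{duhamel}) is at most $r_ft$. This proves (\ref{U}). Letting $z\uparrow1$ gives $\PP(\#\Pi(t)<\infty)\le r_ft$.

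If $r_f=0$, then a.s.\ $\#\Pi(t)=\infty$ at all rational times. In the Poissonian construction, the dislocation atoms with label at most $k$ form a discrete set of times. So if $\#\Pi(t)\le k$ for some $t$, the same holds on an interval $[t,t+\varepsilon)$. This interval contains a rational time, so a.s.\ there is no such $t$.

\medskip
\emph{Point 3.} Let $\eta_M$ be obtained from $\mu$ by moving to $\infty$ all the mass of $[M,\infty]$. Then $N^{\eta_M}$ is the chain $N$ sent to $\infty$ at its first upward jump of size at least $M$. The time of this jump is at most $\zeta$, since bounded jumps do not accumulate. It is at least the first passage time of $N$ into $[M,\infty]$. Hence it increases to $\zeta$ as $M\to\infty$. The same holds for $Y$. Taking $z=1$ and $\eta=\eta_M$ in (\ref{duhamel}) and letting $M\to\infty$, we get
\begin{equation}\label{expl}
0\le\PP_n(\zeta>t)-\PP_n(\tilde\zeta>t)\le Rt .
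\end{equation}
Proposition \ref{comp}(1) also shows that $\PP_n(\zeta>t)$ is non-increasing in $n$.

If $\Sup=\infty$, then $\zeta=\infty$ a.s., by (\ref{expl}) and Lemma \ref{skip}(1). If $\Sup<\infty$, we show that
\begin{equation}\label{fast}
\inf_m\PP_m(\zeta<T)>0\ \text{ for all }T>0,\qquad\text{and hence}\qquad\sup_m\E_m\zeta<\infty .
\end{equation}
This is clear if $\mu(\infty)>0$. Otherwise, let $\tilde\sigma_L$ be the first passage time of $Y$ into $[L,\infty]$. At that time $Y$ is finite, and $\tilde\sigma_L\uparrow\tilde\zeta<\infty$. For each $t>0$, the strong Markov property gives
\[
\inf_n\PP_n(\tilde\zeta>t)\le\PP_1(\tilde\zeta>\tilde\sigma_L+t)\longrightarrow0 .
\]
Choose $t<T/2$ with $Rt<1$. By (\ref{expl}), $\PP_n(\zeta\le t)>0$ for some $n$. From $1$, the chain $N$ reaches $[n,\infty)$ before time $t$ with positive probability. By monotonicity, $\PP_m(\zeta<T)\ge\PP_1(\zeta\le2t)>0$ for all $m$. \qed

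\subsection{Proof of Theorem \ref{equil}}

\emph{Point 1.} Start $\Pi$ from a single block. By Proposition \ref{ident} and (\ref{lower}), $\E[z^{\#\Pi(t)}]\ge z^k(1-\sum_{j>k}a_j)$ for all $t$. For $z<1$, the map $\pi\mapsto z^{\#\pi}$ is upper semicontinuous. So $\int z^{\#\pi}\rho(d\pi)$ satisfies the same bound. Let $z\uparrow1$ and then $k\to\infty$.

\medskip
Before going on, we note that $r_f>0$ always implies $p>0$. Choose $k$ with $\nuc(x_1+\dots+x_k=1)>0$. With positive probability, the time interval $[0,1]$ contains a coagulation atom with at most $k$ blocks and no dislocation atom with label at most $k$. On this event $\#\Pi(1)\le k$. It remains to start $\Pi$ from $\rho$.

\medskip
\emph{Point 2.} Here $\Sdown=\infty$, so (\ref{U}) holds. Let $\sigma_M$ be the first passage time of $N$ into $[M,\infty]$. We can let $N^{\mu_M}$ coincide with $N$ before $\sigma_M$ and be in $[M,\infty)$ at time $\sigma_M$. Thus, for $n<M$,
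\[
\int_0^Tu_M(t,n)\,dt\le\E_n\Big[\sigma_M\wedge T+\int_0^{(T-\sigma_M)^+}u_M(r,M)\,dr\Big].
\]
Letting $M\to\infty$ and using (\ref{U}), we obtain
\[
\int_0^T\lim_Mu_M(t,n)\,dt\le\E_n\Big[\zeta\wedge T+\frac{r_f}2\big((T-\zeta)^+\big)^2\Big].
\]
This also holds for $n=\infty$, with $\zeta=0$. Start $\Pi$ from $\rho$ and $N$ from $\#\Pi(0)$. Proposition \ref{ident} gives, as $z\uparrow1$,
\[
pT\le\E\Big[\zeta\wedge T+\frac{r_f}2\big((T-\zeta)^+\big)^2\Big].
\]
If $r_f=0$, the right side is bounded in $T$ by (\ref{fast}), so $p=0$. If $r_f>0$, take $T=1/r_f$. The right side is then at most $T-\frac12\E(T-\zeta)^+$, which is less than $T$ by (\ref{fast}). So $p<1$.

\medskip
\emph{Point 3.} Let $F$ be the set of partitions with finitely many blocks, all infinite, so that $p=\rho(F)$. Since $N$ does not explode, the process never leaves $F$ once it starts there. Hence the restriction of $\rho$ to $F$ is invariant, and uniqueness gives $p\in\{0,1\}$.

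If $p=1$, the law of $\#\pi$ under $\rho$ is stationary for $N$. Conversely, let $\varpi$ be a stationary law for $N$. Start $\Pi$ from an exchangeable partition in $F$ whose number of blocks has law $\varpi$. Since $\{\#\pi\le k\}$ is closed, $\rho(\#\pi\le k)\ge\varpi([k])$ for all $k$, and $p=1$. \qed

\subsection{Proof of Proposition \ref{theta}}

The case $\theta^\star<1$ follows from Lemma \ref{ratio} and Theorem \ref{equil}(1). Suppose that $\theta_\star>1$, so that $\Seq=\infty$. The condition $W<\infty$ implies (R) and $r_f=0$. By Theorem \ref{equil}, it suffices to show that $N$ has no stationary law when it does not explode.

Fix $j\ge2$, and put $\varepsilon=3j/\Phi(j)$ and $g(n)=\sum_{j<m\le n}1/\Phi(m)$. If $j<n-i\le n$, then (\ref{shape}) gives
\[
\frac1{\Phi(n-i)}-\frac1{\Phi(n)}\le\frac1{\Phi(n-i)}\Big(\frac in+\frac i{n-1}\Big)\le\varepsilon\Big(\frac1{n-i}-\frac1n\Big).
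\]
For $V$ binomial with parameters $n$ and $|x|$, we have
\[
\E\sum_{0\le i<V}\frac1{n-i}=\int_0^1\frac{\E v^{n-V}-v^n}{1-v}\,dv=\sum_{l=1}^n\frac{|x|^l}l\le-\log(1-|x|).
\]
Since $K_{n,x}\le V$, these two estimates give $\cC g(n)\ge-1-\varepsilon W$ for $n>j$. For such $n$ we also have $\cB_\mu g(n)=\theta(n)$. For $n\le j$, we have $\cC g(n)=0$ and $\cB_\mu g(n)\ge0$.

The coalescence is quick, so $\varepsilon\to0$ as $j\to\infty$. We can thus choose $j$ so that $(\cC+\cB_\mu)g$ is non-negative everywhere and positive on $(j,\infty)$.

Suppose that $\varpi$ is a stationary law, and let $g_L(n)=g(n\wedge L)$. This function is constant outside a finite set, so $\sum_n\varpi(n)(\cC+\cB_\mu)g_L(n)=0$. Moreover $(\cC+\cB_\mu)g_L\ge\cC g\ge-1-\varepsilon W$. Fatou's lemma gives $\sum_n\varpi(n)(\cC+\cB_\mu)g(n)\le0$. This is impossible, because $\varpi$ has unbounded support. \qed

\subsection{Proof of Theorem \ref{dust}}

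Let $q$ be the probability under $\rho$ that $\{1\}$ is a block. By exchangeability, $q$ is the mean mass of dust. Let $\beta_n$ be the size of the block of $\pi_{|[n]}$ that contains $1$.

In the restricted chain, the integer $1$ is isolated from a block of size $l\ge2$ at rate
\[
f(l)=\ce(1+\ind_{\{l=2\}})+\int\Big(1-|x|+\sum_ix_i(1-x_i)^{l-1}\Big)\,\nuf(dx).
\]
This is finite and decreases to $\alpha_f$. When $\{1\}$ is one of $m$ blocks, it merges with another at rate
\[
g(m)=\cc(m-1)+\int\sum_ix_i\big(1-(1-x_i)^{m-1}\big)\,\nuc(dx),
\]
which increases to $\alpha_c>0$. Stationarity of $\Pi_{|[n]}$ gives
\[
\int\ind_{\{\beta_n=1\}}\,g(\#\pi_{|[n]})\,\rho(d\pi)=\int\ind_{\{\beta_n\ge2\}}\,f(\beta_n)\,\rho(d\pi).
\]
Almost surely, either $\beta_n\to\infty$, or $\beta_n=1$ for all $n$ and $\#\pi=\infty$. So the right side tends to $(1-q)\alpha_f$. If $\alpha_c<\infty$, the left side tends to $q\alpha_c$ by bounded convergence. If $\alpha_c=\infty$, Fatou's lemma forces $q=0$. In both cases $q=\alpha_f/(\alpha_f+\alpha_c)$. \qed

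\subsection{Proof of Corollary \ref{crit}}

For a positive sequence $y$, put $\cK y(n)=\Phi(n)^{-1}\sum_{m<n}m\bar\mu(n-m)y_m$. Induction in (\ref{rec}) shows the following, where the hypotheses are only required for large $n$:
\begin{itemize}
\item if $\cK y\le y$ then $a=O(y)$, and if $\cK y\ge y$ then $y=O(a)$;
\item if $y-\cK y\ge\varepsilon/\Phi$ for some $\varepsilon>0$, then $b=O(y)$.
\end{itemize}

Let $I(\gamma)=\int_0^1t^{-\gamma}(1-t)^{\beta-1}dt$. This increases from $I(0)=1/\beta$ to $I(\beta)=\pi/\sin(\pi\beta)$. Suppose that $\lambda I(\gamma)=d$ for some $\gamma\in[0,\beta]$, and set
\[
H=\frac{I'(\gamma)}{I(\gamma)}=\psi(1+\beta-\gamma)-\psi(1-\gamma)>0,\qquad \kappa_0=-\frac cH .
\]
Put $\ell_n=\log(n+2)>1$ and $y^\kappa_n=n^{-1-\gamma}\ell_n^{-\kappa}$.

In the sum defining $\cK y^\kappa(n)/y^\kappa_n$, the terms with $m<\sqrt n$ or $n-m<\sqrt n$ contribute at most a negative power of $n$. By (\ref{rv}), each other term equals, with $t=m/n$,
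\[
\frac{\lambda}{dn}\,t^{-\gamma}(1-t)^{\beta-1}\left(1+\frac{\kappa\log(1/t)+c}{\ell_n}+O\Big(\frac{1+\log^2t+\log^2(1-t)}{\ell_n^2}\Big)\right).
\]
The resulting Riemann sums converge at a polynomial rate. Hence
\[
\cK y^\kappa(n)=y^\kappa_n\big(1+H(\kappa-\kappa_0)/\ell_n+O(\ell_n^{-2})\big).
\]
For $0<\varepsilon<1$, the positive sequences $y^\pm=y^{\kappa_0}\pm y^{\kappa_0+\varepsilon}$ therefore satisfy
\[
\cK y^\pm-y^\pm\sim\pm H\varepsilon\,y^{\kappa_0+\varepsilon+1}.
\]
It follows that $a_n$ is of exact order $n^{-1-\gamma}\ell_n^{-\kappa_0}$. It also follows that $s_\infty<\infty$ as soon as $1/\Phi=O(y^{\kappa_0+\varepsilon+1})$ for some $\varepsilon\in(0,1)$. This is the case if $\gamma<\beta$, or if $\gamma=\beta$ and $\kappa_0<-1$.

\medskip
\emph{Point 1.} Here $\gamma=0$ and $s_\infty<\infty$. So $\Sdown$ and $\Seq$ are finite if and only if $\kappa_0>1$, that is, $c<-H$. Multiplying $\mu$ by a suitable constant less than $1$ brings $\gamma$ into $(0,\beta)$. There $\Seq$ and $s_\infty$ are finite, and hence so is $\Sup$. By monotonicity of $Y$, we also have $\Sup<\infty$ for the original $\mu$. Theorems \ref{main} and \ref{equil} now apply.

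\medskip
\emph{Point 2.} Here $\gamma=\beta$ and $\Seq<\infty$, so $\Sup<\infty$ if and only if $s_\infty<\infty$. We have seen that this holds when $\kappa_0<-1$, that is, $c>H$.

Suppose that $\kappa_0\ge-1$. By (\ref{rec}),
\[
s_n=\frac1{\Phi(n)a_n}+\sum_{m<n}P(n,m)\,s_m,\qquad P(n,m)=\frac{m\bar\mu(n-m)a_m}{\Phi(n)a_n},
\]
and $P(n,\cdot)$ is a probability. The order of $a_n$ gives $1/(\Phi(n)a_n)\ge C_1/\ell_n$ with $C_1>0$. Splitting the sum as above gives $\sum_mP(n,m)(\log\ell_n-\log\ell_m)\le C_2/\ell_n$. By induction, $s_n\ge(C_1/C_2)(\log\ell_n-\log\ell_1)$. Hence $s_\infty=\infty$. \qed

\end{document}
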